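\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pb}{\mathfrak{p}}
\newcommand{\ind}{{\textup{ind}}}
\newcommand{\tf}{{\textup{tf}}}
\newcommand{\loc}{{\textup{loc}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\dd}{\textup{d}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
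\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Bloch group and relative $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an infinite field. The Bloch group of $F$ is related to the indecomposable $K_3$ of $F$ in two ways: through the homology of general linear groups, following Suslin, and through relative $K$-theory, following Bloch and de Jeu. We show that, modulo torsion and up to a universal sign, the two maps are inverse to each other. This proves, for all fields, a conjecture of Burns, de Jeu, Gangl, Rahm and Yasaki. We also determine all relations among de Jeu's symbols of weight two, and compute Suslin's map on classes given by relative Steinberg symbols.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F$ be an infinite field, and let $K_3(F)^\ind$ be the quotient of $K_3(F)$ by the image of Milnor $K$-theory. Put $F^\flat=F\setminus\{0,1\}$. The pre-Bloch group $\pb(F)$ has generators $[x]$ for $x$ in $F^\flat$, subject to the five term relations
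\begin{equation}\label{eq:five}
[x]-[y]+\Big[\frac yx\Big]-\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\Big[\frac{1-x}{1-y}\Big]=0
\qquad(x\ne y).
\end{equation}
The Bloch group $B(F)$ is the kernel of the map $[x]\mapsto x\otimes(1-x)$ from $\pb(F)$ to $F^*\otimes F^*/\langle a\otimes b+b\otimes a\rangle$. Using the homology of $\GL_n(F)$, Suslin \cite[Theorem~5.2]{Sus} constructed a surjection $s:K_3(F)^\ind\to B(F)$ with torsion kernel. If the subscript $\tf$ denotes the quotient by the torsion subgroup, we therefore have an isomorphism
\begin{equation}\label{eq:s}
s:K_3(F)^\ind_\tf\xrightarrow{\ \simeq\ }B(F)_\tf .
\end{equation}

Bloch's earlier approach \cite{Blo} uses the $K$-theory of the projective line relative to two points. A variation of it, also going back to Bloch, was worked out by de Jeu \cite{dJ95} with rational coefficients, and by Burns, de Jeu and Gangl \cite{BdJG} modulo torsion. With
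\[
Z(F)=\ker\big(\Z[F^\flat]\to F^*\otimes F^*/\langle(-a)\otimes a\rangle\big),
\qquad [x]\mapsto(1-x)\otimes x,
\]
it gives a homomorphism
\[
\varphi_F:Z(F)\to K_3(F)^\ind_\tf ,
\]
natural up to a universal choice of sign. We recall its definition in Section~\ref{sec:phi}. Burns, de Jeu, Gangl, Rahm and Yasaki \cite{BdJGRY} showed that it induces a map
\[
\psi_F:B(F)_\tf\to K_3(F)^\ind_\tf .
\]
They conjectured that $\psi_F$ is an isomorphism, and raised the question of its compatibility with \eqref{eq:s}; see Sections~1 and~3 of loc.\ cit.

For a number field, $\psi_F$ is known to be an isomorphism after tensoring with $\Q$ \cite{dJ95}, and the conjecture was verified by computer for many imaginary quadratic fields in \cite{BdJGRY}. These results rest on regulators and Borel's theorem. For a general field it is not known that regulators detect $K_3(F)^\ind_\tf$, so a different method is needed. Our first main theorem answers both questions.

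\begin{theorem}\label{main1}
There is a sign $\varepsilon=\pm1$ such that $s\circ\psi_F=\varepsilon\cdot\mathrm{id}$ for every infinite field $F$. In particular, $\psi_F$ is an isomorphism and $\varphi_F$ is surjective.
\end{theorem}

For a finite field the source and the target of $\psi_F$ are zero, so the conjecture holds for all fields.

For an imaginary quadratic field $k$, an explicit element $\beta_{\textup{geo}}$ of the infinite cyclic group $B(k)_\tf$ is constructed in \cite{BdJGRY} from a tessellation of hyperbolic $3$-space. It is shown there that $\psi_k(\beta_{\textup{geo}})$ generates a subgroup of index $|K_2(\cO_k)|$ in $K_3(k)^\ind_\tf$. Hence we obtain the following.

\begin{corollary}
For every imaginary quadratic field $k$, the element $\beta_{\textup{geo}}$ is $|K_2(\cO_k)|$ times a generator of $B(k)_\tf$.
\end{corollary}

The map $\varphi_F$ is built from symbols $[x]_2$ in relative $K$-theory. They span a $\Q$-vector space $M_2(F)$, which is the first term of de Jeu's complex
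\[
\mathcal M_{(2)}(F):\quad M_2(F)\to F^*_\Q\otimes F^*_\Q
\]
in degrees $1$ and $2$. Let $\widetilde M_2(F)$ be the quotient of $M_2(F)$ by the elements $[x]_2+[x^{-1}]_2$. The construction does not say what the relations among the symbols are. It is known that \eqref{eq:five} holds in $\widetilde M_2(F)$ \cite[Lemma~5.2]{dJ00}, and that for number fields there are no further relations \cite{dJ95}.

\begin{theorem}\label{main2}
For every infinite field $F$, the assignment $[x]\mapsto[x]_2$ gives an isomorphism $\pb(F)_\Q\to\widetilde M_2(F)$, and the map $H^1(\mathcal M_{(2)}(F))\to K_3(F)^\ind_\Q$ is an isomorphism.
\end{theorem}

Our last result concerns the setting of \cite{Blo}. Let $F$ be algebraically closed, let $R$ be the semilocal ring of $\PP^1_F$ at $0$ and $\infty$, and let $I$ be its radical. The relative exact sequence identifies $K_3(F)^\ind_\Q$ with a subspace of $K_2(R,I)_\Q$; see Section~\ref{sec:phi}. For $f$ in $1+I$ and $g$ in $R^*$ we have a symbol $\{f,g\}$ in $K_2(R,I)$. We also put
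\[
f\diamond g=\sum_{a,b\in F^*}\ord_a(f)\ord_b(g)\,[b/a]
\]
in $\pb(F)_\Q$, with the convention that $[1]=0$.

\begin{theorem}\label{main3}
There is a sign $\varepsilon'=\pm1$ with the following property. If $F$ is algebraically closed, and $z$ in $K_3(F)^\ind_\Q$ equals $\sum_i c_i\{f_i,g_i\}$ in $K_2(R,I)_\Q$, with $c_i$ in $\Q$, $f_i$ in $1+I$ and $g_i$ in $R^*$, then
\[
s(z)=\varepsilon'\sum_i c_i\,(f_i\diamond g_i).
\]
\end{theorem}

\begin{remark}
For $F=\mathbb C$, Bloch defined his regulator by applying the Bloch--Wigner dilogarithm to $f\diamond g$. Theorem~\ref{main3} says that the expression to which the dilogarithm is applied already computes Suslin's map.
\end{remark}

For the proofs we compare both constructions with a third one. Sending a free module of rank one to its class gives a map of ring spectra $\Sigma^\infty_+BF^*\to K(F)$, and we let $P(F)$ be the third rational homotopy group of its cofibre. We shall obtain a commutative diagram
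\begin{equation}\label{MAP}
\begin{split}
\xymatrix{
K_3(F)^\ind_\Q\ar@{=}[r]\ar[d]&K_3(F)^\ind_\Q\ar[r]^-{s}\ar[d]&B(F)_\Q\ar[d]\\
K_2(X_F^\loc;\square)_\Q\ar[r]^-{\theta}&P(F)&\pb(F)_\Q\ar[l]_-{j}
}
\end{split}
\end{equation}
with injective vertical maps, in which the lower left group contains the symbols $[x]_2$. In $P(F)$ the comparison can be made one generator at a time. A single generator is a specialization of one over a rational function field, where there is no indecomposable $K_3$ apart from torsion.

The group $P(F)$ is constructed in Section~\ref{sec:K}. The left square of \eqref{MAP} is the subject of Section~\ref{sec:rel}, and the right square that of Section~\ref{sec:hom}. The theorems are deduced in Section~\ref{sec:end}.

Several ingredients have appeared before. The stable homotopy of $BF^*$ occurs in Suslin's proof, by way of the monomial matrices. Our map of spectra is the first step of the rank filtration of Rognes \cite{Rog}. For other homotopical descriptions of the pre-Bloch group and its analogues see \cite{GKRW,KRS}. Specialization from a generic case is the method by which relations among the symbols are proved in \cite{dJ95,dJ00}. Our account of the complex $\mathcal M_{(2)}(F)$ follows that of Besser and de Jeu \cite[Section~2]{BdJ}.

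\begin{notation}
For an abelian group $M$ we write $M_\Q=M\otimes\Q$, and we view $M_\tf$ inside $M_\Q$. In Sections~\ref{sec:K}--\ref{sec:hom} all $K$-groups, homology groups and spectra are tensored with $\Q$. The $n$-fold suspension of a spectrum $\bE$ is denoted $\bE[n]$.

Rings are commutative. We call a ring \emph{admissible} if it is a regular local ring containing an infinite field. Naturality refers to all ring homomorphisms, local or not. We let $A^\flat$ be the set of $x$ in $A$ for which $x$ and $1-x$ are units.

A sign is \emph{universal} if it depends only on conventions, and not on the ring or on the elements involved.
\end{notation}

\section{$K$-theory}\label{sec:K}

\subsection{Construction of the group $P(A)$}

For a ring $A$, let $\bK(A)$ be its rational connective $K$-theory spectrum, and let $\bS(A)$ be the rationalization of $\Sigma^\infty_+BA^*$. The groupoid of free $A$-modules of rank one has classifying space $BA^*$ and is closed under tensor products. Its inclusion among the projective modules therefore gives a natural map of connective $E_\infty$-ring spectra
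\begin{equation}\label{eq:SK}
\bS(A)\to\bK(A).
\end{equation}
We have $\pi_n\bS(A)=H_n(A^*)=\bigwedge^nA^*_\Q$. Being multiplicative, \eqref{eq:SK} maps $a_1\wedge\dots\wedge a_n$ to the symbol $\{a_1,\dots,a_n\}$. We write $K_3(A)^\ind$ for the cokernel of \eqref{eq:SK} on $\pi_3$.

\begin{definition}
We let $\bC(A)$ be the cofibre of \eqref{eq:SK} in $\bS(A)$-modules, and put $P(A)=\pi_3\bC(A)$.
\end{definition}

There is a natural exact sequence
\begin{equation}\label{eq:P}
0\to K_3(A)^\ind\to P(A)\xrightarrow{\ \partial\ }\textstyle\bigwedge^2A^*_\Q\to K_2(A).
\end{equation}
For the standard facts on $K$-groups used below we refer to \cite{Wei}.

\begin{lemma}\label{lem:conn}
\begin{enumerate}
\item If $A$ is admissible, then $\pi_n\bC(A)=0$ for $n\le2$.
\item If $A=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, then $P(A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a local ring, \eqref{eq:SK} is bijective on $\pi_0$ and $\pi_1$. It is surjective on $\pi_2$ because $K_2$ of a local ring is generated by symbols. This gives (1).

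For the ring in (2), the fundamental theorem shows that $K_*(A)$ is the exterior algebra over $K_*(\Z)$ on $u_1,\dots,u_d$. As the rational groups $K_n(\Z)$ vanish for $1\le n\le3$, the map \eqref{eq:SK} is bijective on $\pi_n$ for $n\le3$. Now use \eqref{eq:P}.
\end{proof}

\subsection{Specialization}

The next lemma will allow us to prove identities in $P(F)$ by applying $\partial$.

\begin{lemma}\label{lem:spec}
Let $k$ be a prime field and $U$ an open subscheme of $\mathbb A^d_k$. Suppose that for every admissible $k$-algebra $A$ we are given a map of sets $\Delta_A:U(A)\to P(A)$, natural in $A$. If $\partial\circ\Delta_F=0$ for all infinite fields $F$ over $k$, then $\Delta_F=0$ for all such $F$.
\end{lemma}

\begin{proof}
Replacing $U$ with $U\times\mathbb A^1$ if necessary, we may assume $d\ge1$. If $A$ is admissible, then $\bigwedge^2A^*_\Q$ injects into the corresponding group for its field of fractions. Hence $\Delta_A$ takes its values in $K_3(A)^\ind$.

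Let $x=(x_1,\dots,x_d)$ be in $U(F)$. For $0\le i\le d$ put $F_i=F(u_1,\dots,u_i)$, with the $u_i$ indeterminates, and
\[
x^{(i)}=(u_1,\dots,u_i,x_{i+1},\dots,x_d)\in U(F_i).
\]
We show that $\Delta_{F_i}(x^{(i)})=0$ by descending induction on $i$.

For any field $L$, comparing the localization sequences of the affine line in Milnor and Quillen $K$-theory shows that $K_3(L)^\ind\to K_3(L(u))^\ind$ is surjective. Since the rational group $K_3(k)$ is zero, so is $K_3(k(u_1,\dots,u_d))^\ind$. The point $x^{(d)}$ is defined over the infinite field $k(u_1,\dots,u_d)$, which settles the case $i=d$.

Assume the claim for some $i\ge1$, and let $\cO$ be the localization of $F_{i-1}[u_i]$ at the ideal generated by $\pi=u_i-x_i$. This ring is admissible. The point $x^{(i)}$ lies in $U(\cO)$ and reduces to $x^{(i-1)}$. Represent $\Delta_\cO(x^{(i)})$ by $z$ in $K_3(\cO)$. By assumption, the image $z'$ of $z$ in $K_3(F_i)$ is a linear combination of symbols. The reduction of $z$ in $K_3(F_{i-1})$ is, up to sign, the residue of $\{\pi\}\cdot z'$, and residues of symbols are linear combinations of symbols. Therefore $\Delta_{F_{i-1}}(x^{(i-1)})=0$.
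\end{proof}

\section{Relative $K$-theory}\label{sec:rel}

\subsection{The localization sequence}

Let $A$ be a regular ring. Put $X_A=\PP^1_A\setminus\{t=1\}$ and $\square=\{t=0,\infty\}$. The relative $K$-theory spectrum $\bK(X_A;\square)$ is the fibre of the restriction $\bK(X_A)\to\bK(A)\oplus\bK(A)$. By homotopy invariance this restriction is the diagonal map, so we have a natural equivalence of $\bK(A)$-modules
\begin{equation}\label{eq:shift}
\bK(X_A;\square)[1]\simeq\bK(A).
\end{equation}

Let $D$ be a finite subset of $A^\flat$ in which differences of distinct elements are units. Let $X_A^D$ be the complement in $X_A$ of the sections $t=x$ for $x$ in $D$, and put $\bY^D(A)=\bK(X_A^D;\square)[1]$. The sections are disjoint from each other and from $\square$. Localization and \eqref{eq:shift} therefore give a cofibre sequence of $\bK(A)$-modules
\begin{equation}\label{eq:loc}
\bigoplus_{x\in D}\bK(A)[1]\to\bK(A)\to\bY^D(A).
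\end{equation}
It is compatible with enlarging $D$. It is also compatible with homomorphisms of regular rings, because the sections are flat over $A$.

The section $t=x$ is cut out by $(t-x)/(t-1)$, which has the values $x$ and $1$ at $0$ and $\infty$. The corresponding component of the first map in \eqref{eq:loc} is thus multiplication by $x^{\pm1}$ in $K_1(A)$; see \cite[Lemma~3.14]{dJ95}. We choose the sign of \eqref{eq:shift} so that it is multiplication by $x$. Taking homotopy groups we find the exact sequence
\begin{equation}\label{eq:les}
\bigoplus_{D}K_2(A)\to K_3(A)\to K_2(X_A^D;\square)\xrightarrow{\ \dd\ }\bigoplus_DK_1(A)\to K_2(A).
\end{equation}
If $A$ is a field, then up to a universal sign $\dd$ is given by the tame symbols at the points of $D$.

\subsection{Construction of the map $\varphi_F$}\label{sec:phi}

Let $A_0=\Z[u,u^{-1},(1-u)^{-1}]$. Then $K_n(A_0)\simeq K_n(\Z)\oplus K_{n-1}(\Z)^2$, which vanishes rationally for $n=2$ and $3$. By \eqref{eq:les} there is a unique element $[u]_2$ in $K_2(X_{A_0}^{\{u\}};\square)$ with $\dd[u]_2=(1-u)^{-1}$. For a regular ring $A$ and $x$ in $A^\flat$, the symbol $[x]_2$ in $K_2(X_A^{\{x\}};\square)$ is its pullback under $u\mapsto x$.

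Now let $F$ be an infinite field, and write $K_n(X_F^\loc;\square)$ for the direct limit of the $K_n(X_F^D;\square)$ over all finite $D\subset F^\flat$. If $F$ is algebraically closed, then this is the group $K_n(R,I)$ of the introduction. In the limit, the image of the first map in \eqref{eq:les} is the span of all symbols. Hence the kernel of $\dd$ is $K_3(F)^\ind$.

Similarly, \eqref{eq:loc} identifies $K_1(X_F^\loc;\square)$ with the kernel of $\Q[F^\flat]\to F^*_\Q$. It follows that $\dd$ maps the space of products $K_1(X_F^\loc;\square)\cup F^*_\Q$ isomorphically onto the kernel of
\[
\bigoplus_{x\in F^\flat}F^*_\Q\to F^*_\Q\otimes F^*_\Q,\qquad(a_x)\mapsto\sum_xa_x\otimes x.
\]
If $\cA(F)$ denotes the quotient of $K_2(X_F^\loc;\square)$ by this space of products, we obtain an exact sequence
\begin{equation}\label{eq:A}
0\to K_3(F)^\ind\to\cA(F)\xrightarrow{\ \dd\ }F^*_\Q\otimes F^*_\Q,
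\end{equation}
with $\dd[x]_2=-(1-x)\otimes x$.

The space $M_2(F)$ is the span of the $[x]_2$ in $\cA(F)$, and $H^1(\mathcal M_{(2)}(F))$ is its intersection with $K_3(F)^\ind$. Let $N_2(F)$ be the span of the elements $[x]_2+[x^{-1}]_2$, so that $\widetilde M_2(F)=M_2(F)/N_2(F)$. Since
\begin{equation}\label{eq:sym}
\dd([x]_2+[x^{-1}]_2)=-\,x\otimes x,
\end{equation}
the image of $N_2(F)$ under $\dd$ consists of all symmetric tensors.

Let $\xi=\sum_in_i[x_i]$ be in $Z(F)$. Then $\sum_in_i(1-x_i)\otimes x_i$ is symmetric in $F^*_\Q\otimes F^*_\Q$, so there is an $\eta$ in $N_2(F)$ for which
\begin{equation}\label{eq:phi}
\varphi_F(\xi)=\sum_in_i[x_i]_2+\eta
\end{equation}
lies in the kernel $K_3(F)^\ind$ of $\dd$. This is the map of \cite{dJ95,BdJG}, followed by the inclusion of $K_3(F)^\ind_\tf$ into the rational group. We shall use no description of it other than \eqref{eq:phi}.

\subsection{Construction of the map $\theta$}

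We want to extend $\bK(A)\to\bC(A)$ to $\bY^D(A)$ in low degrees. Requiring the extension to be $\bS(A)$-linear will make it unique. We write $[\ ,\ ]$ for homotopy classes of maps of $\bS(A)$-modules.

\begin{lemma}\label{lem:unique}
Let $A$ be admissible, and let $\bE$ be an $\bS(A)$-module with $\pi_n\bE=0$ for $n\ne3$. Then the restriction map $[\bY^D(A),\bE]\to[\bK(A),\bE]$ is bijective.
\end{lemma}

\begin{proof}
By \eqref{eq:loc} it suffices to show that $[\bK(A)[i],\bE]=0$ for $i=1$ and $2$. We have an exact sequence
\[
[\bC(A)[i],\bE]\to[\bK(A)[i],\bE]\to[\bS(A)[i],\bE].
\]
The last term is $\pi_i\bE=0$. By Lemma~\ref{lem:conn}(1), the module $\bC(A)[i]$ has homotopy only in degrees at least $4$. As $\bS(A)$ is connective, it is built from free modules in such degrees, and the first term vanishes as well.
\end{proof}

\begin{proposition}\label{prop:theta}
For admissible $A$ there are homomorphisms
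\[
\theta:K_2(X_A^D;\square)\to P(A),
\]
natural in $A$ and compatible with enlarging $D$, with the following properties.
\begin{enumerate}
\item The composition $K_3(A)\to K_2(X_A^D;\square)\to P(A)$ is the map given by \eqref{eq:P}.
\item $\theta$ vanishes on $K_1(X_A^D;\square)\cup A^*_\Q$.
\item If $\dd y=(a_x)_{x\in D}$, then $\partial\theta(y)=\pm\sum_xa_x\wedge x$, with a universal sign.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bE(A)=\tau_{\le3}\bC(A)$. By Lemma~\ref{lem:conn}(1), its only homotopy group is $P(A)$, in degree $3$. By Lemma~\ref{lem:unique}, the map $\bK(A)\to\bC(A)\to\bE(A)$ has a unique extension
\[
\Theta:\bY^D(A)\to\bE(A),
\]
and we put $\theta=\pi_3\Theta$. Then (1) holds by definition.

For a homomorphism $A\to A'$ of admissible rings, the two resulting maps $\bY^D(A)\to\bE(A')$ are $\bS(A)$-linear and agree on $\bK(A)$. They are equal by Lemma~\ref{lem:unique}. The same argument applies when $D$ is enlarged.

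An element $y$ of $K_1(X_A^D;\square)$ lies in $\pi_2\bY^D(A)$, so $\Theta(y)$ is in $\pi_2\bE(A)=0$. For $a$ in $A^*_\Q=\pi_1\bS(A)$, linearity gives $\Theta(a\cdot y)=a\cdot\Theta(y)=0$. This proves (2).

For (3) we drop $A$ and $D$ from the notation. Restrict the first map in \eqref{eq:loc} to the free module $\bigoplus\bS[1]$, and let $\bY'$ be the cofibre of the restriction. The generators map to the classes $x$ in $\pi_1\bK$, which come from $\pi_1\bS$. Hence we have maps of cofibre sequences of $\bS$-modules
\[
\xymatrix{
\bigoplus\bK[1]\ar[r]&\bK\ar[r]&\bY\\
\bigoplus\bS[1]\ar[r]\ar[u]\ar[d]_{m}&\bK\ar[r]\ar@{=}[u]\ar@{=}[d]&\bY'\ar[u]_{\alpha}\ar[d]^{\beta}\\
\bS\ar[r]&\bK\ar[r]&\bC
}
\]
where $m$ is multiplication by $x$ on the summand indexed by $x$.

The cofibre of $\alpha$ is $\bigoplus\bC[2]$, which has homotopy only in degrees at least $5$. So $\alpha$ is bijective on $\pi_3$. Next, $\Theta\circ\alpha$ and the composition of $\beta$ with $\bC\to\bE$ agree on $\bK$. They are equal because $[\bS[2],\bE]=0$. Thus $\theta=\beta\circ\alpha^{-1}$ on $\pi_3$.

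Finally, $\bigoplus\bS[1]\to\bigoplus\bK[1]$ is bijective on $\pi_2$. Comparing the boundary maps of the three rows, we get $\partial\theta(y)=m(\dd y)$. The product in $\pi_*\bS$ is the exterior product, and (3) follows.
\end{proof}

For an infinite field $F$, passing to the limit over $D$ and using (2), we obtain a map
\[
\theta:\cA(F)\to P(F)
\]
that is the identity on $K_3(F)^\ind$.

\section{The homology of $\GL_2$}\label{sec:hom}

For a ring $A$, let $G=\GL_2(A)$, let $T$ be the subgroup of diagonal matrices, and let $W=T\rtimes\langle\sigma\rangle$, where $\sigma$ exchanges the two basis vectors. We write $H_q(T)^-$ for the $(-1)$-eigenspace of $\sigma$ on $H_q(T)$.

\subsection{The cross ratio}

Let $A$ be admissible. Consider the simplicial complex whose simplices are the finite sets of points of $\PP^1(A)$ with distinct reductions. Such sets are characterized by certain determinants being units, so the complex is natural in $A$. Every finite subcomplex lies in a cone, because the residue field is infinite. Hence the complex $C_\bullet$ of oriented rational chains is a resolution of $\Q$ by $G$-modules.

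Put
\[
\pb_\Q(A)=\operatorname{coker}\big((C_4)_G\to(C_3)_G\big).
\]
The orbits of ordered $3$-simplices are classified by their cross ratio. So this space is generated by elements $[x]$ for $x$ in $A^\flat$, subject to the five term relations and to $[x^{-1}]=[1-x]=-[x]$. For a field $F$ the latter relations hold in $\pb(F)$ up to torsion \cite[Section~1]{Sus}, so that $\pb_\Q(F)=\pb(F)_\Q$. We normalize the cross ratio as in loc.\ cit.

\begin{lemma}\label{lem:cr}
For admissible $A$ there is a natural exact sequence
\[
H_3(W,T)\to H_3(G,T)\xrightarrow{\ \crr\ }\pb_\Q(A)\to0.
\]
\end{lemma}

\begin{proof}
The group $G$ acts transitively on the ordered simplices of dimensions $0$, $1$ and $2$. The stabilizers are the upper triangular group $T\ltimes A$, the group $T$, and the centre $A^*$.

We have $H_*(T\ltimes A)=H_*(T)$. In positive characteristic this holds because the additive group $A$ is torsion. In characteristic zero, $\operatorname{diag}(2,1)$ acts on $H_q(A)$ by $2^q$, which forces $H_*(T,H_q(A))=0$ for $q>0$. Therefore the hyperhomology of $G$ with coefficients in $C_\bullet/C_0$ is $H_*(G,T)$.

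By Shapiro's lemma, the resulting spectral sequence has
\[
E^1_{0,q}=0,\qquad E^1_{1,q}=H_q(T)^-,\qquad
E^1_{2,q}=\big(H_q(A^*)\otimes\operatorname{sgn}\big)_{S_3}=0 .
\]
In particular $E^2_{3,0}=\pb_\Q(A)$, and we get an exact sequence
\[
H_2(T)^-\to H_3(G,T)\to\pb_\Q(A)\to H_1(T)^-\to H_2(G,T).
\]
Now compare with the same spectral sequence for $W$ acting on the edge $\{0,\infty\}$. This identifies the map $H_q(T)^-\to H_{q+1}(G,T)$ with $H_{q+1}(W,T)\to H_{q+1}(G,T)$. The boundary map $H_{q+1}(W,T)\to H_q(T)$ is injective because $H_{q+1}(T)\to H_{q+1}(W)$ is surjective, and it factors through $H_{q+1}(G,T)$. So the last map in our sequence is injective, and the lemma follows.
\end{proof}

We need the following results of Suslin \cite[Sections~2--5]{Sus}, for which see also \cite[Section~VI.5]{Wei}. We state them with rational coefficients.

\begin{theorem}[Suslin]\label{thm:suslin}
Let $A=F$ be an infinite field.
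\begin{enumerate}
\item If $w$ in $H_3(G,T)$ has $\crr(w)=[x]$, then modulo $H_2(T)^-$ and up to a universal sign, its boundary in $H_2(T)=\bigwedge^2T_\Q$ is
\[
\operatorname{diag}(x,1)\wedge\operatorname{diag}\big(1-x,(1-x)^{-1}\big).
\]
\item The image of $H_3(G)$ under $\crr$ is $B(F)_\Q$.
\item The map $\crr$ on $H_3(G)$ extends to a map $H_3(\GL(F))\to B(F)_\Q$ that vanishes on the homology of the diagonal matrices. Its composition with the Hurewicz map is $s$.
\end{enumerate}
\end{theorem}

Part (1) is the computation of the differential $d^3$ in Suslin's spectral sequence for $\GL_2(F)$.

\subsection{Construction of the map $j$}

\begin{proposition}\label{prop:j}
For admissible $A$ there is a natural homomorphism
\[
j:\pb_\Q(A)\to P(A).
\]
For an infinite field $F$ it has the following properties.
\begin{enumerate}
\item $\partial j([x])=\pm(1-x)\wedge x$, with a universal sign.
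\item $j$ maps $B(F)_\Q$ to $K_3(F)^\ind$, and $s(j(\xi))=\xi$ for $\xi$ in $B(F)_\Q$.
\item $j$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
For any ring $A$, the free modules of rank two give a map $\Sigma^\infty_+BG\to\bK(A)$. Direct sum of modules is the addition in $\bK(A)$. So if $p_1,p_2:T\to A^*$ are the projections, we have a natural commutative square
\[
\xymatrix{
\Sigma^\infty_+BT\ar[r]\ar[d]_{p_1+p_2}&\Sigma^\infty_+BG\ar[d]\\
\bS(A)\ar[r]&\bK(A).
}
\]
On the cofibres of the rows it induces a natural map $e:H_3(G,T)\to P(A)$, compatible with the boundary maps.

We claim that $e$ vanishes on the image of $H_3(W,T)$. This group is naturally isomorphic to $H_2(T)^-$, which is spanned by the classes $(1-\sigma)(\tau_1\wedge\tau_2)$ with $\tau_1,\tau_2$ in $T$. Each of these comes from the ring of Laurent polynomials over $\Z$ in four variables, for which $P$ vanishes by Lemma~\ref{lem:conn}(2). This proves the claim. For admissible $A$, Lemma~\ref{lem:cr} now gives a unique $j$ with $e=j\circ\crr$.

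Applying $p_{1*}+p_{2*}$ to the class in Theorem~\ref{thm:suslin}(1) gives $x\wedge(1-x)$. This proves (1).

For (2), choose $z$ in $H_3(G)$ with $\crr(z)=\xi$, and view it in $H_3(\GL(F))$. Let
\[
e':H_n(\GL(F))\to K_n(F)\qquad(n>0)
\]
be induced by the map $\Sigma^\infty B\GL(F)^+\to\bK(F)$. Then $j(\xi)=e(z)$ is the class of $e'(z)$ in $K_3(F)^\ind$.

The map $e'$ is left inverse to the Hurewicz map $h$, and it vanishes on Pontryagin products of classes of positive degree. By the theorem of Milnor and Moore, $H_*(\GL(F))$ is the free graded commutative algebra on the image of $h$. Hence $z-h(e'(z))$ lies in $H_1\cdot H_2$.

Both $H_1$ and $H_2$ come from the diagonal matrices. For $H_2$ this is because it is an extension of $K_2(F)$ by $H_1\cdot H_1$, and $e'$ maps $H_2(\GL_1(F))$ onto $K_2(F)$. The Pontryagin product is induced by block sum, so $H_1\cdot H_2$ comes from the diagonal matrices as well. Theorem~\ref{thm:suslin}(3) now gives $s(e'(z))=\crr(z)=\xi$.

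By (1), the kernel of $\partial\circ j$ is $B(F)_\Q$. By (2) and \eqref{eq:s}, $j$ maps this isomorphically onto $K_3(F)^\ind=\ker\partial$. Finally, by \eqref{eq:P} and Matsumoto's theorem, the image of $\partial$ is spanned by the elements $(1-x)\wedge x$, so it equals the image of $\partial\circ j$. This proves (3).
\end{proof}

\section{End of the proofs}\label{sec:end}

We have now constructed the diagram \eqref{MAP}. It remains to compare the two maps in its bottom row.

\begin{proposition}\label{prop:key}
There is a universal sign $\varepsilon$ such that
\[
\theta([x]_2)=\varepsilon\,j([x])
\]
for every infinite field $F$ and every $x$ in $F^\flat$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:theta}(3) and~\ref{prop:j}(1), both $\partial\theta([x]_2)$ and $\partial j([x])$ equal $(1-x)\wedge x$ up to universal signs. Let $\varepsilon$ be the product of these signs. Let $U=\mathbb A^1\setminus\{0,1\}$ over the prime field of $F$. Then
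\[
\Delta_A(x)=\theta([x]_2)-\varepsilon\,j([x])
\]
is defined on $U(A)=A^\flat$ and is natural in the admissible ring $A$. It satisfies the hypothesis of Lemma~\ref{lem:spec}, so $\Delta_F=0$.
\end{proof}

As $[x]+[x^{-1}]=0$ in $\pb(F)_\Q$, it follows that $\theta$ vanishes on $N_2(F)$.

\begin{proof}[Proof of Theorem~\ref{main1}]
We first recall why the image of $Z(F)$ in $\pb(F)_\Q$ is $B(F)_\tf$. The subgroup $\langle(-a)\otimes a\rangle$ of $F^*\otimes F^*$ contains all $a\otimes b+b\otimes a$, so every element of $B(F)$ is represented in $Z(F)$. Conversely, the map $[x]\mapsto x\otimes(1-x)$ sends $[a]+[a^{-1}]$ to $a\otimes(-a)$. Hence an element of $Z(F)$ represents a class in $B(F)$ after we add an integral combination of the elements $[a]+[a^{-1}]$, and these are torsion in $\pb(F)$.

Now let $\xi=\sum_in_i[x_i]$ be in $Z(F)$, with image $\bar\xi$ in $B(F)_\tf$. Apply $\theta$ to \eqref{eq:phi}. Since $\theta$ is the identity on $K_3(F)^\ind_\Q$ and kills $\eta$, Proposition~\ref{prop:key} gives
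\[
\varphi_F(\xi)=\sum_in_i\,\theta([x_i]_2)=\varepsilon\,j(\bar\xi).
\]
By Proposition~\ref{prop:j}(2) we obtain $s(\varphi_F(\xi))=\varepsilon\,\bar\xi$. Thus $\psi_F$ is $\varepsilon$ times the inverse of the isomorphism \eqref{eq:s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We claim that $\theta:\cA(F)/N_2(F)\to P(F)$ is injective. If $\theta(y)=0$, then $\dd y$ is a symmetric tensor by Proposition~\ref{prop:theta}(3). By \eqref{eq:sym} we may change $y$ by an element of $N_2(F)$ so that $\dd y=0$. Then $y$ lies in $K_3(F)^\ind_\Q$ by \eqref{eq:A}, and $y=\theta(y)=0$.

By Propositions~\ref{prop:j}(3) and~\ref{prop:key}, we therefore have an injection
\[
\varepsilon\,j^{-1}\circ\theta:\cA(F)/N_2(F)\to\pb(F)_\Q
\]
that maps $[x]_2$ to $[x]$. Its restriction to the subspace $\widetilde M_2(F)$ is already surjective. Hence $\widetilde M_2(F)\simeq\pb(F)_\Q$ and $M_2(F)=\cA(F)$. The statement about $H^1$ now follows from \eqref{eq:A}.
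\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
We shall prove that there is a universal sign $\varepsilon'$ with
\begin{equation}\label{eq:diamond}
\theta(\{f,g\})=\varepsilon'\,j(f\diamond g)
\end{equation}
for all $f$ in $1+I$ and $g$ in $R^*$. Granting this, put $\xi=\varepsilon'\sum_ic_i(f_i\diamond g_i)$. Then $z=\theta(z)=j(\xi)$. As $\partial z=0$, the element $\xi$ lies in $B(F)_\Q$, and $s(z)=\xi$ by Proposition~\ref{prop:j}(2).

We first check \eqref{eq:diamond} after applying $\partial$. This can be done over any infinite field over which $f$ and $g$ split into linear factors. Write
\[
f=\prod_a(t-a)^{m_a},\qquad g=c\prod_b(t-b)^{n_b},
\]
where $a$ and $b$ are nonzero, $\sum m_a=\sum n_b=0$ and $\prod a^{m_a}=1$. Let $T_x$ be the tame symbol at $t=x$, normalized so that $T_x\{v,t-x\}=v(x)$ if $v$ is a unit at $x$. By Proposition~\ref{prop:theta}(3), $\partial\theta(\{f,g\})$ is, up to a universal sign,
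\[
\sum_{x\in F^*}T_x\{f,g\}\wedge x=\sum_{a\ne b}m_an_b\,(a-b)\wedge\frac ba .
\]
Here we could include $x=1$ because its term is zero, and the constant $c$ does not contribute because $\prod a^{m_a}=1$. Since
\[
(a-b)\wedge\frac ba=\Big(1-\frac ba\Big)\wedge\frac ba+a\wedge b
\qquad\text{and}\qquad
\sum_{a,b}m_an_b\,a\wedge b=0,
\]
this equals $\partial j(f\diamond g)$ up to a universal sign. That determines $\varepsilon'$.

Both sides of \eqref{eq:diamond} are bilinear in $f$ and $g$. Both vanish if $g$ is constant, the left side by Proposition~\ref{prop:theta}(2). The divisor map identifies $1+I$ with the square of the augmentation ideal of $\Z[F^*]$. So it suffices to consider
\begin{equation}\label{eq:fg}
f=\frac{(t-a)(t-a')}{(t-aa')(t-1)},\qquad g=\frac{t-b}{t-1},
\end{equation}
with $a,a',b$ in $F^\flat$.

Let $U$ be the locally closed subvariety of $\mathbb G_m^3$, over the prime field, of triples for which the five points $1,a,a',aa',b$ have exactly the same coincidences as for the given triple. On $U$, either $a$ and $a'$ vary independently, or $a'=a$, or $a'=a^{-1}$, or $a=a'=-1$. The coordinate $b$ either varies independently of them or equals one of $a$, $a'$ and $aa'$. In each case $U$ is isomorphic to an open subscheme of an affine space.

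For a point of $U(A)$ with $A$ admissible, any two of the five points are equal or differ by a unit. Hence \eqref{eq:fg} defines a symbol $\{f,g\}$ in $K_2(X_A^D;\square)_\Q$, with $D=\{a,a',aa',b\}\setminus\{1\}$. It also defines an element $f\diamond g$ of $\pb_\Q(A)$, because every quotient of two of the points is $1$ or lies in $A^\flat$. Both are natural in $A$. Lemma~\ref{lem:spec}, applied to $\theta(\{f,g\})-\varepsilon'j(f\diamond g)$, now proves \eqref{eq:diamond}.
\end{proof}

\end{document}
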